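\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\II}{\mathbb I}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\pp}{\partial}
\newcommand{\nn}{\nabla}
\newcommand{\vv}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\bf A Wiener Criterion for Boundary Local Time and the HWI
Inequality on Manifolds with Nonconvex Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a complete $d$-dimensional manifold with boundary whose Ricci
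curvature and second fundamental form are bounded below. We prove that the
boundary measure is in the Kato class if and only if
$\int_0^r s\,\theta(x,s)^{-1}\dd s\to0$ as $r\to0$, uniformly over boundary
points $x$, where $\theta(x,s)$ is the median distance to the boundary in the
ball $B(x,s)$. The supremum of this integral is then comparable to the maximal
expected local time at time $r^2$. The criterion holds whenever small balls
have volume at least $vr^\alpha$ for some $\alpha<d+1$, and the exponent
$d+1$ is sharp. As applications we obtain the Robin heat semigroup, Hsu's
gradient estimate, the HWI inequality, and heat kernel and eigenvalue bounds,
with no injectivity radius, no rolling ball and no upper bound on any
curvature. Some hypothesis of this kind is needed: reflecting Brownian motion
can explode when the Ricci curvature is positive and the second fundamental
form is arbitrarily small.
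\end{abstract}

\noindent AMS subject Classification: 58J65, 60J55, 53C21, 58J35.\\
Keywords: Local time, Kato class, nonconvex boundary, gradient estimate, HWI
inequality.

\section{Introduction}

Throughout, $(M,g)$ is a smooth connected Riemannian manifold of dimension
$d\ge2$ with nonempty smooth boundary, complete for its distance $\rho$. We
write $\rho_\pp$ for the distance to $\pp M$, $N$ for the inward unit normal,
and $\II(X,X)=-\la\nn_XN,X\ra$ for the second fundamental form. For
$V\in C^\infty(M)$ put $L=\Delta+\nn V$, and let $\mu$ and $\mu_\pp$ be volume
and boundary area weighted by $\e^V$. Our standing hypothesis is
\begin{equation}\label{C}
\Ric-\Hess_V\ge-K,\qquad \II\ge-\sigma,\qquad
|\nn V|\le b\ \text{ on }\{\rho_\pp<r_0\},
\end{equation}
where $K,\sigma,b\ge0$ and $r_0\in(0,\infty]$. The results are new already for
$V=0$.

Let $X_t$ be the reflecting $L$-diffusion, $P_t$ its semigroup, and $p_t$ its
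kernel with respect to $\mu$. Its local time $l_t$ is normalized so that
$f(X_t)$ has drift $Lf\dd t+Nf\dd l_t$, and is frozen at the explosion time if
there is one. The semigroup with Robin condition $Nf+Qf=0$ is
\[
P_t^Qf(x)=\EE^x\Big[f(X_t)\exp\Big(\int_0^tQ(X_s)\dd l_s\Big)\Big].
\]
A nonconvex boundary enters the gradient estimate of Hsu \cite{Hsu} through
$P_t^\sigma$, and F.-Y. Wang \cite{W09} used this to extend the HWI inequality
of \cite{OV,BGL} to such manifolds. Everything in this approach depends on
\[
\ell(t):=\sup_{x\in M}\EE^xl_t .
\]
In \cite{W09}, the local time is estimated under the following additional
assumption.

\paragraph{(A)} \emph{The sectional curvature and $\II$ have upper bounds, and
the normal exponential map of $\pp M$ is a diffeomorphism onto a collar of
fixed width.}

\medskip
Uniform collars, or interior rolling balls, have been the usual hypothesis for
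nonconvex boundaries since the eigenvalue and heat kernel estimates of Chen
\cite{Chen} and J. Wang \cite{JW}; see also \cite{W07}. They exclude
boundaries with sharp convex edges, although a convex boundary needs no such
hypothesis at all. More recent work takes an analytic condition as its
starting point. Erbar, Rigoni, Sturm and Tamanini \cite{ERST} treat curvature
bounds given by measures in the Kato class, which for $\mu_\pp$ means
$\ell(0+)=0$. Bormann and Tewodrose \cite{BT} deduce doubling, Poincar\'e
inequalities, eigenvalue bounds and precompactness from a Dynkin condition,
which holds when $Kt+\sigma\ell(t)$ is small. These conditions are stated in
terms of the heat kernel that one wants to estimate. In this paper we
determine their geometric meaning under \eqref{C}.

Write $|\cdot|$ for Riemannian volume or area. For $x\in\pp M$, the
\emph{median depth} $\theta(x,r)\in(0,r)$ is defined by
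\[
|B(x,r)\cap\{\rho_\pp\le\theta(x,r)\}|=\tfrac12|B(x,r)|.
\]
We set
\[
\Omega(x,r)=\int_0^r\frac{s\dd s}{\theta(x,s)},\qquad
\Omega(r)=\sup_{x\in\pp M}\Omega(x,r),
\]
and introduce the following thickness condition. It involves only distance and
volume.

\paragraph{(T)} $\lim_{r\to0}\Omega(r)=0$.

\begin{thm}\label{T1}
Assume \eqref{C}. Then $\ell(0+)=0$ if and only if {\bf(T)} holds. More
precisely, there are $c,C>0$, depending only on $d$, with the following
property. Let $r\in(0,\infty)$ satisfy
\[
r\le cr_0,\qquad (\sqrt K+\sigma+b)\,r\le c,\qquad
\sigma\min\{\Omega(r),\ell(r^2)\}\le c,
\]
the last condition being void if $\sigma=0$.

$(1)$ We have $C^{-1}\Omega(r)\le\ell(r^2)\le C\,\Omega(r)$.

$(2)$ For all $x\in\pp M$ and $s\le r$,
\begin{equation}\label{AREA}
C^{-1}\frac{|B(x,s)|}{\theta(x,s)}\le|\pp M\cap B(x,s)|
\le C\,\frac{|B(x,s)|}{\theta(x,s)}.
\end{equation}

$(3)$ Volume doubling and the Poincar\'e inequality hold, with constant $C$,
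on all balls $B(y,s)$ with $\rho_\pp(y)\le r$ and $s\le r$.
\end{thm}

No lower bound on volume is assumed in Theorem \ref{T1}. The next result shows
that a weak lower bound on volume is enough for {\bf(T)}.

\begin{thm}\label{T2}
Assume \eqref{C} and one of the following conditions.

$(1)$ There are $v>0$ and $\alpha\in[d,d+1)$ such that
$|B(x,r)|\ge vr^\alpha$ for $x\in\pp M$, $r\le1$.

$(2)$ There are $\delta,R>0$ such that each $B(x,r)$ with $x\in\pp M$,
$r\le R$ contains a point where $\rho_\pp\ge\delta r$.

$(3)$ The sectional curvature is at least $-k$, where $k\ge0$, and for a
single pair $\delta,R>0$ with $\delta\ge(\sigma+kR)R$, each $B(x,R)$ with
$x\in\pp M$ contains a point where $\rho_\pp\ge\delta R$.

\noindent Then {\bf(T)} holds, and $\Omega(r)+\ell(r^2)\le Cr^\gamma$ for
$r\le c$. Here $c,C,\gamma>0$ depend only on $d$ and the constants in the
hypotheses. We have $\gamma=1$ in cases $(2)$ and $(3)$, and in case $(1)$ if
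$\alpha=d$.
\end{thm}

A uniform collar clearly implies (2), as does a uniform interior cone
condition. So, for gradient drifts, the following theorem replaces {\bf(A)} by
{\bf(T)} in the theory of \cite{W09}.

\begin{thm}\label{T3}
Assume \eqref{C} and {\bf(T)}.

$(1)$ The process $X_t$ does not explode, and
$\eta_\lambda(t):=\sup_x\EE^x\e^{\lambda l_t}<\infty$ for all $\lambda,t\ge0$.
For bounded measurable $Q$, the semigroup $P_t^Q$ is strong Feller. It is the
symmetric $C_0$-semigroup on $L^2(\mu)$ associated with the form
$\mu(|\nn f|^2)-\mu_\pp(Qf^2)$ on $H^1(\mu)$.

$(2)$ For $f\in C_b^1(M)$ we have $|\nn P_tf|\le\e^{Kt}P_t^\sigma|\nn f|$.

$(3)$ Let $\mu(M)=1$. For each $\vv>0$ there is $K_\vv>0$, depending only on
$\vv$, $d$, the constants in \eqref{C} and the function $\Omega$, such that
\[
\mu(f^2\log f^2)\le(1+\vv)\Big\{2\sqrt{\mu(|\nn f|^2)}\;W_2(f^2\mu,\mu)
+\frac{K_\vv}2W_2(f^2\mu,\mu)^2\Big\}
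\]
for all $f\in C_b^1(M)$ with $\mu(f^2)=1$. Here $W_2$ is the Wasserstein
distance with cost $\rho^2$.
\end{thm}

For compact manifolds the gain lies in the constants. The last assertion below
is the semigroup log-Sobolev inequality, which was not obtained in \cite{W09}
because $l_t$ is unbounded.

\begin{cor}\label{C4}
Let $V=0$. Consider all compact $M$ of dimension $d$ and diameter at most $D$
with $\Ric\ge-K$, $\II\ge-\sigma$ and $|B(x,r)|\ge vr^\alpha$ for $x\in\pp M$,
$r\le1$, where $\alpha\in[d,d+1)$. This class is Gromov--Hausdorff precompact.
With constants depending only on $d,D,K,\sigma,v,\alpha$, the first nonzero
Neumann eigenvalue satisfies $\lambda_1\ge c$, and
\begin{equation}\label{GAUSS}
\frac{c\,\e^{-C\rho(x,y)^2/t}}{|B(x,\sqrt t)|}\le p_t(x,y)\le
\frac{C\,\e^{-c\rho(x,y)^2/t}}{|B(x,\sqrt t)|},\qquad t\le1.
\end{equation}
If $\alpha=d$, then moreover, for $t\le1$ and $f\in C^1(M)$,
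\[
|\nn P_tf|\le CP_t|\nn f|,\qquad
P_t(f^2\log f^2)\le(P_tf^2)\log P_tf^2+Ct\,P_t|\nn f|^2.
\]
\end{cor}

The eigenvalue bound fails for $\alpha=d+1$, even for flat manifolds (Example
\ref{E1}). Without {\bf(T)}, reflecting Brownian motion can explode although
$\Ric\ge1$ and $|\II|$ is arbitrarily small (Example \ref{E2}). We do not
claim that {\bf(T)} is necessary for the HWI inequality itself, since local
time on convex parts of the boundary does no harm.

The main point is the upper bound in \eqref{AREA}, which goes in the opposite
direction to the Heintze--Karcher inequality \cite{HK}. To see the idea, let
$M$ be compact with $\Ric\ge0$ and $\II\ge0$, and let $\mu$ be normalized
volume. Put $p(\vv)=\mu(\rho_\pp<\vv)$, and solve
$\Delta f=p(\vv)-1_{\{\rho_\pp<\vv\}}$ with $Nf=0$. Reilly's formula
\cite{Re} gives $\mu(|\Hess_f|^2)\le p(1-p)$. The flux of $\nn f$ vanishes on
$\pp M$ and has size $p(1-p)$ on $\{\rho_\pp=\vv\}$. Integrating $\Hess_f$
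along normal geodesics therefore gives
\[
p^2(1-p)^2\le\vv p'\,\mu(|\Hess_f|^2)\le\vv p'\,p(1-p).
\]
Thus $p/(\vv(1-p))$ is nondecreasing. Comparing $\vv\to0$ with the median
$\theta$ of $\rho_\pp$, we find $|\pp M|\le|M|/\theta$.

For a nonconvex boundary we localize this argument after a conformal change
that makes the boundary convex. Such changes go back to \cite{W07}, and the
choice of a potential as conformal factor comes from \cite{CMT,BT}. The factor
is controlled only if the local time is already known to be small, so we close
the argument by an induction on scales. Theorem \ref{T2}(1) needs a second
ingredient, a differential inequality on $\pp M$ for the distance from an
interior point. Theorem \ref{T3} follows from Theorem \ref{T1} along the lines
of \cite{W09,ERST}, and we claim no novelty for that deduction.

Section 2 contains the conformal change, and Section 3 the geometric
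estimates. Theorems \ref{T1} and \ref{T2} are proved in Section 4, and their
consequences in Section 5. The two examples are in the Appendix.

\section{Local time and conformal change}

Fix $\kappa\in(0,\frac14]$; for Theorem \ref{T1} we take $\kappa=\frac14$. In
Sections 2--4, the constants $c,C$ depend only on $d$ and $\kappa$ unless
stated otherwise. Put
\[
n=d+\kappa,\qquad a=3d^2/\kappa,\qquad A=10^6 .
\]
Let $r_*$ be the largest element of $(0,r_0]$ with
$(K+3b^2/\kappa)r_*^2\le1$ and $((d-1)\sigma+b)r_*\le1$. For a Borel set $E$,
let
\[
\ell_E(t)=\sup_{y\in M}\EE^y\int_0^t1_E(X_s)\dd l_s
=\sup_{y\in M}\int_0^t\!\!\int_{E\cap\pp M}p_s(y,z)\,\mu_\pp(\mathrm dz)\dd s .
\]
By the Markov property, $\ell_E$ is subadditive. If $E$ is bounded, there are
$f\in C_c^\infty(M)$ with $Nf\ge1_E$ on $\pp M$ and $\|f\|_\infty$ arbitrarily
small. It\^o's formula gives $\ell_E(t)\le2\|f\|_\infty+t\|Lf\|_\infty$, so
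\begin{equation}\label{LOC}
\ell_E(t)<\infty\quad\text{and}\quad\ell_E(0+)=0\qquad\text{for bounded }E.
\end{equation}

A pair $(x,R)$, with $x\in\pp M$ and finite $R\in(0,r_*]$, will be called
\emph{tame} if
\[
\sigma\,\ell_{B(x,R)}(R^2)\le\frac1{5a}.
\]
A tame pair remains tame when $R$ is decreased.

For a smooth $\phi>0$ we use primes for the structure
\[
g'=\phi^{-2}g,\qquad \mu'=\phi^{-2}\mu,\qquad L'=\phi^2L=\Delta'+\nn'V',
\qquad V'=V+(d-2)\log\phi,
\]
and we write $\Ric_n'=\Ric'-\Hess'_{V'}-\kappa^{-1}\,\mathrm dV'\otimes\mathrm dV'$.

\begin{lem}\label{L21}
If $(x,R)$ is tame, there is $\phi\in C^\infty(M)$ with $\frac12\le\phi\le1$
such that, in $B(x,R/2)$,
\[
\Ric'_n\ge-2R^{-2}g',\qquad \II'>0,\qquad (L'\rho_\pp')|_{\pp M}\le R^{-1}.
\]
\end{lem}

\begin{proof}
Take $\chi\in C_c^\infty(B(x,R))$ with $0\le\chi\le1$ and $\chi=1$ on
$B(x,R/2)$. Let
\[
u(y)=\EE^y\int_0^\infty\e^{-t/R^2}\chi(X_t)\dd l_t,\qquad m=\|u\|_\infty .
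\]
This is the $R^{-2}$-potential of $\chi\mu_\pp$. It is smooth and solves
$Lu=R^{-2}u$, $Nu=-\chi$. The Markov property gives
$0<m\le2\ell_{B(x,R)}(R^2)$. Define
$\varphi=\log\phi=-a^{-1}\log(1+u/m)$. Then $\frac12\le\phi\le1$, and in
$B(x,R/2)$
\[
L\varphi\ge a|\nn\varphi|^2-R^{-2},\qquad N\varphi\ge\frac1{2am}>\sigma .
\]
A principal curvature $\lambda$ of $\pp M$ becomes $\phi(\lambda+N\varphi)$,
which is positive. On the boundary,
\[
L'\rho'_\pp=\phi\,(-\operatorname{tr}\II+NV-N\varphi)\le(d-1)\sigma+b\le R^{-1}.
\]
The conformal transformation rules for $\Ric$ and $\Hess$ give
\[
\begin{split}
\Ric'-\Hess'_{V'}={}&\Ric-\Hess_V+(L\varphi)g
-(d-2)\,\mathrm d\varphi\otimes\mathrm d\varphi\\
&-\mathrm d\varphi\otimes\mathrm dV-\mathrm dV\otimes\mathrm d\varphi .
\end{split}
\]
Since $|\nn V'|^2\le2b^2+2(d-2)^2|\nn\varphi|^2$, it follows that
\[
\Ric_n'\ge\big(L\varphi-a|\nn\varphi|^2-K-3b^2/\kappa\big)g
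\ge-2R^{-2}g\ge-2R^{-2}g'.\qedhere
\]
\end{proof}

We record the standard consequences for the original structure. Here $f_B$
denotes the $\mu$-mean of $f$ on $B$, and $\tau_B$ the exit time from $B$.

\begin{lem}\label{L22}
Let $(x,Ar)$ be tame, $y\in B(x,100r)$, $s\le100r$ and $B=B(y,s)$.

$(1)$ $\mu(2B)\le C\mu(B)$ and
$\int_B|f-f_B|^2\dd\mu\le Cs^2\int_B|\nn f|^2\dd\mu$.

$(2)$ For $\psi=(1-\rho(y,\cdot)/s)_+$, we have
$\inf_{\lambda\in\R}\mu(\psi^2|f-\lambda|^2)\le Cs^2\mu(\psi^2|\nn f|^2)$.

$(3)$ For some $q=q(d,\kappa)>2$,
\[
\Big(\frac1{\mu(B)}\int_B|f|^q\dd\mu\Big)^{2/q}
\le\frac C{\mu(B)}\int_{2B}(f^2+s^2|\nn f|^2)\dd\mu .
\]

$(4)$ For $z\in B$ and $t\le s^2$, the quantity $\mu(B(y,\sqrt t))\,p_t(y,z)$
is at most $C\e^{-c\rho(y,z)^2/t}$, and it is at least $c$ if
$\rho(y,z)\le\sqrt t$. Moreover $\PP^y(\tau_B>4s^2)\ge c$.
\end{lem}

\begin{proof}
Consider balls with centre in $B(x,10^4r)$ and radius at most $10^4r$.
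Shortest $g'$-curves between their points stay in $B(x,Ar/2)$. There the
boundary is strictly convex, so these curves are ordinary geodesics and meet
$\pp M$ at most at their ends. Jacobian comparison for $\Ric_n'$ therefore
gives the Bishop--Gromov inequality \cite{WW} and the segment inequality
\cite{CC}. Hence doubling and the weak Poincar\'e inequality hold for
$(g',\mu')$.

We now use the local form of the theorem of Grigor'yan, Saloff-Coste and Sturm
(\cite{St}; see also \cite[Chapter 5]{SC}). It states that doubling and the
weak Poincar\'e inequality on the balls of an open set imply, well inside that
set, the inequalities (1)--(3), the parabolic Harnack inequality, and the
Gaussian upper bound for the heat kernel of the whole space. Applied to
$(g',\mu')$, it gives the Poincar\'e inequality without dilation of the ball.
Since $\rho\le\rho'\le2\rho$ and $\mu\le\mu'\le4\mu$, the hypotheses then hold
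for $(g,\mu)$, and we apply the theorem again. The two lower bounds in (4)
follow from the Harnack inequality, applied first to
$(t,z)\mapsto\PP^z(\tau_B>t)$ extended by $1$ for $t\le0$, and then to $p_t$.
\end{proof}

\section{Boundary area and median depth}

In this section $(x,Ar)$ is tame. We scale so that $r=1$, normalize $V(x)=0$,
and write $\theta=\theta(x,1)$. We adopt the following convention.

\begin{quote}
Balls, $\rho$, $\rho_\pp$, $\theta$ and the volume $|\cdot|$ of sets refer to
$g$. The symbols $\nn$, $\Hess$, $L$, $N$, $\II$, $\mu$, $\mu_\pp$, and norms
of tensors, refer to the primed structure of Lemma \ref{L21}. We put
$h=\rho'_\pp$, and $\|\cdot\|$ is the norm of $L^2(\mu)$.
\end{quote}

Thus $\rho_\pp\le h\le2\rho_\pp$. On $B(x,A)$, the measures $\mu$ and $\mu_\pp$
are comparable to the original volume and area, and Lemma \ref{L22}(1)--(3)
remain valid.

Off the cut locus of $\pp M$, which is a null set, normal coordinates give
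$\mathrm d\mu=J(s,z)\dd s\,\mu_\pp(\mathrm dz)$. Here $z\in\pp M$, the variable
$s=h$ runs up to the cut distance of $z$, $J(0,z)=1$ and $\pp_s\log J=Lh$. A
normal segment ending in $B(x,10^3)$ lies in $B(x,A/2)$. Along it, Bochner's
formula gives $\pp_sLh\le2A^{-2}$, so $Lh\le2/A$. In particular,
\begin{equation}\label{UNIT}
\Ric_n'\ge-1,\qquad\II>0,\qquad
s\mapsto\e^{-s}J(s,z)\ \text{ is nonincreasing}.
\end{equation}
These properties persist if any length at most $100$ is taken as the unit.

\subsection{A Hessian estimate}

\begin{lem}\label{L31}
Let $\chi\ge0$ be Lipschitz with support in $B(x,10^3)$. Let $f$ be of class
$H^2$, with $Nf=0$, near that support. Then $Y=\chi\nn f$ satisfies
\begin{gather}
\|\nn Y\|\le\|\chi Lf\|+4\|(\chi+|\nn\chi|)\nn f\|,\label{BO}\\
\int_{\{\vv<h<\vv+\delta\}}\la Y,\nn h\ra^2\dd\mu
\le\delta(\vv+\delta)\e^{\vv+\delta}\|\nn Y\|^2,\qquad\vv,\delta>0,\label{TR}\\
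\int_{\{h<S\}}\frac{\la Y,\nn h\ra^2}{h^2}\dd\mu\le4\e^S\|\nn Y\|^2,
\qquad S>0.\label{HA}
\end{gather}
\end{lem}

\begin{proof}
By approximation we may take $f$ smooth. Integrating Bochner's formula against
$\chi^2$ gives
\[
\begin{split}
&\mu\big(\chi^2\{|\Hess_f|^2+(\Ric'-\Hess_{V'})(\nn f,\nn f)\}\big)
+\mu_\pp\big(\chi^2\II(\nn f,\nn f)\big)\\
&\qquad=\|\chi Lf\|^2
+2\mu\big(\chi\{\la\nn\chi,\nn f\ra Lf-\Hess_f(\nn\chi,\nn f)\}\big).
\end{split}
\]
Put $X=\|\chi\Hess_f\|$, $D_1=\|\chi Lf\|$ and
$D_2=\|(\chi+|\nn\chi|)\nn f\|$. By \eqref{UNIT},
$X^2\le(D_1+D_2)^2+2XD_2$. Hence $X\le D_1+3D_2$, which proves \eqref{BO}.

Along a normal geodesic, $y(s)=\la Y,\nn h\ra$ satisfies $y(0)=0$ and
$|y'|\le|\nn Y|$. By \eqref{UNIT},
\[
|y(s)|\sqrt{J(s)}\le\e^{s/2}\int_0^s|y'(t)|\sqrt{J(t)}\dd t .
\]
Apply the Cauchy--Schwarz inequality for \eqref{TR} and Hardy's inequality for
\eqref{HA}, and integrate over $\pp M$.
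\end{proof}

\subsection{Oscillation of the distance to the boundary}

We first show that $\log\rho_\pp$ has bounded mean oscillation.

\begin{lem}\label{L32}
There is $\beta=\beta(d,\kappa)>0$ such that
\[
\mu\big(B(x,2)\cap\{|\log(\rho_\pp/\theta)|>\lambda\}\big)
\le C\e^{-\beta\lambda}\mu(B(x,1)),\qquad\lambda\ge0.
\]
\end{lem}

\begin{proof}
Let $B=B(y,s)$ with $y\in B(x,50)$ and $s\le50$. We claim that
\begin{equation}\label{BMO}
\int_B|\log h-(\log h)_B|\dd\mu\le C\mu(B).
\end{equation}
Take $s$ as the unit of length. The claim is obvious if $\rho_\pp(y)\ge4$, so
we may assume $h<12$ on $2B$.

Let $\xi$ be measurable and supported in $B$, with $|\xi|\le1$ and
$\mu(\xi)=0$. Put $\psi=(1-\rho(y,\cdot)/2)_+$. By Lemma \ref{L22}(2) and the
Riesz representation theorem, there is $f\in H^1_{\rm loc}(2B)$ with
$\|\psi\nn f\|\le C\mu(B)^{1/2}$ and
\begin{equation}\label{WEAK}
\mu(\psi^2\la\nn f,\nn G\ra)=\mu(\xi G)\qquad\text{for all Lipschitz }G.
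\end{equation}
By elliptic regularity, $f\in H^2_{\rm loc}(2B)$, $Nf=0$ and
$\psi^2Lf=-\xi-2\psi\la\nn\psi,\nn f\ra$.

Apply \eqref{BO} and \eqref{HA} with $\chi=(\psi-\delta)_+^2$. As
$\chi\le\psi^2$ and $\chi+|\nn\chi|\le2\psi$, the right side of \eqref{BO} is
at most $C\mu(B)^{1/2}$. Letting $\delta\to0$, we get
\[
\big\|\psi^2\la\nn f,\nn h\ra/h\big\|\le C\mu(B)^{1/2}.
\]
Now take $G=\log(h+\vv)$ in \eqref{WEAK} and let $\vv\to0$. The
Cauchy--Schwarz inequality and doubling give $|\mu(\xi\log h)|\le C\mu(B)$.
This proves \eqref{BMO} by duality.

The John--Nirenberg inequality for doubling measures \cite[Section 3.3]{BB}
turns \eqref{BMO} into
\[
\mu\big(B(x,2)\cap\{|\log h-m|>\lambda\}\big)\le C\e^{-\beta\lambda}\mu(B(x,2)),
\qquad m=(\log h)_{B(x,2)}.
\]
Each of the sets $\{\rho_\pp\le\theta\}$ and $\{\rho_\pp\ge\theta\}$ fills at
least a fraction $c$ of $B(x,2)$. Hence $|m-\log\theta|\le C$, and the lemma
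follows.
\end{proof}

\subsection{The area estimate}

Lemma \ref{L32} bounds the volume of $\{h<\vv\}$ by a small power of $\vv$. To
bound the area we must improve this power to exactly one. For this it matters
that the first coefficient in \eqref{BO} is $1$.

\begin{lem}\label{L33}
$c\,\mu(B(x,1))\le\theta\,\mu_\pp(B(x,1))\le C\mu(B(x,1))$.
\end{lem}

\begin{proof}
Multiplying both measures by a constant, we assume in this proof that
$\mu(B(x,1))=1$.

(a) By Lemma \ref{L32} and doubling, $h\le C\theta$ on half of $B(x,1/3)$. The
normal segments ending in this ball have length less than $2/3$, so they start
in $B(x,1)$. On them $J\le\e$. Thus $c\le\theta\mu_\pp(B(x,1))$.

(b) Fix an integer $j$ with $1/j\le\beta(\frac12-\frac1q)$, and let
$\psi=(2-\rho(x,\cdot))_+^j$. For $0<\vv\le\theta$ put
\[
\tau=\vv/\theta,\qquad S=B(x,2)\cap\{h<\vv\},\qquad p=p(\vv)=\mu(\psi^21_S).
\]
The function $p$ is Lipschitz, $p(\theta)\le C$, and
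$p(\vv)/\vv\to\mu_\pp(\psi^2)\ge\mu_\pp(B(x,1))$ as $\vv\to0$. By Lemma
\ref{L32}, $\mu(S)\le C\tau^\beta$. We claim that
\begin{equation}\label{ODE}
\frac{\vv p'(\vv)}{p(\vv)}\ge1-C\tau^{1/(2j)}
\qquad\text{whenever $p'(\vv)$ exists and }p(\vv)\ge\tau .
\end{equation}
Granting this, the locally Lipschitz function
$G(\vv)=\log\max\{1,\theta p(\vv)/\vv\}$ satisfies
$G'\ge-C\vv^{-1}\tau^{1/(2j)}$ almost everywhere. Therefore
$G(0+)\le G(\theta)+C\le C$, which is the required upper bound.

(c) To prove \eqref{ODE}, fix such an $\vv$. Let $f\in H^1(\mu)$ be the weak
solution on $M$ of
\[
f-Lf=\psi1_S,\qquad Nf=0,
\]
and put $D^2=\|f\|^2+\|\nn f\|^2$. H\"older's inequality and Lemma
\ref{L22}(3) give
\[
D^2=\mu(f\psi1_S)\le\sqrt p\;\mu(S)^{\frac12-\frac1q}\|f\|_{L^q(B(x,2))}
\le C\tau^{1/j}\sqrt p\;D .
\]
So $D\le C\tau^{1/j}\sqrt p$. Let $\chi=\min\{1,(3-\rho(x,\cdot))_+\}$ and
$Y=\chi\nn f$. By \eqref{BO},
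\begin{equation}\label{Y}
\|\nn Y\|\le\sqrt p+9D\le(1+C\tau^{1/j})\sqrt p .
\end{equation}

Test the equation with $\psi\,\omega(h)$, where $\omega$ equals $1$ on
$[0,\vv]$, vanishes beyond $\vv+\delta$, and is affine in between. This gives
\[
p=\int\omega(h)\big(f\psi+\la\nn f,\nn\psi\ra\big)\dd\mu
-\frac1\delta\int_{\{\vv<h<\vv+\delta\}}\psi\la Y,\nn h\ra\dd\mu .
\]
Estimate the last integral by the Cauchy--Schwarz inequality and \eqref{TR},
and let $\delta\to0$. We obtain
\begin{equation}\label{FLUX}
p\le D\big(\sqrt p+\|1_S\nn\psi\|\big)+\sqrt{\vv\e^\vv p'}\;\|\nn Y\| .
\end{equation}
Since $|\nn\psi|\le j\psi^{1-1/j}$ and $p\ge\tau$, H\"older's inequality gives
$\|1_S\nn\psi\|^2\le Cp^{1-1/j}\le C\tau^{-1/j}p$. So the first term on the
right of \eqref{FLUX} is at most $C\tau^{1/(2j)}p$. With \eqref{Y}, this yields
\[
1-C\tau^{1/(2j)}\le(1+C\tau^{1/j})\sqrt{\e^\vv\,\vv p'/p}\,.
\]
As $\vv\le\tau\le1$, the claim \eqref{ODE} follows.
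\end{proof}

\subsection{The volume estimate}

The last estimate says that a ball of small median depth has small volume.

\begin{lem}\label{L34}
$|B(x,1)|\le C\theta^{1-2\kappa}$.
\end{lem}

\begin{proof}
Choose $o\in B(x,1)$ with $\rho_\pp(o)=\theta$, and let $u=\rho'(o,\cdot)$.
Then $u\ge\theta$ on $\pp M$ and $u<4$ on $B(x,1)$. We work in $\{u\le10\}$. By
strict convexity, minimal $g'$-geodesics from $o$ to boundary points arrive
transversally. By compactness their angles with $\pp M$ have a positive lower
bound, whose size will not matter. Almost everywhere on $\pp M$, put
\[
T=\nn^{\pp M}u,\qquad w=\sqrt{1-|T|^2}>0 .
\]
Thus the minimal geodesic arrives with velocity $T-wN$. We shall bound
integrals of both $w$ and $1/w$.

(a) The ball $B(o,\theta)$ does not meet $\pp M$. So \eqref{C} and the volume
comparison for bounded $\nn V$ \cite{WW} give $|B(o,\theta)|\le C\theta^d$. The
Bishop--Gromov inequality for $\Ric_n'$ then gives
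\begin{equation}\label{BG}
\mu(u<s)\le C\theta^d(s/\theta)^n,\qquad\theta\le s\le5.
\end{equation}
Write $\mathrm d\mu=\mathcal J(t,\xi)\dd t\dd\xi$ in polar coordinates at $o$.
If the geodesic with direction $\xi$ reaches $\pp M$ transversally at time
$t_\xi$, the hitting map pulls $w\dd\mu_\pp$ back to
$\mathcal J(t_\xi,\xi)\dd\xi$. If this geodesic is minimal and
$t_\xi\in[s,2s)$, Jacobian comparison gives
$\mathcal J(t_\xi,\xi)\le C\mathcal J(t,\xi)$ for $t\in[s/2,s)$. Hence
\[
\int_{\{s\le u<2s\}}w\dd\mu_\pp\le\frac Cs\,\mu(s/2\le u<s).
\]
Put $k=n-1+\kappa$. Summing over $s=2^i\theta<5$, $i\ge0$, and using doubling
and \eqref{BG}, we find
\begin{equation}\label{W1}
\int_{\{u<5\}}uw\dd\mu_\pp\le C\mu(B(x,1)),\qquad
\int_{\{u<5\}}u^{-k-1}w\dd\mu_\pp\le C\theta^{-1-2\kappa}.
\end{equation}

(b) Let $\operatorname{div}_\pp$ be the divergence on $\pp M$ with respect to
$\mu_\pp$. We claim that, in the sense of distributions on
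$\pp M\cap\{u<6\}$,
\begin{equation}\label{DIV}
\operatorname{div}_\pp\frac Tw\le\Big(\frac{n-1}u+2\Big)\frac1w .
\end{equation}
Suppose first that $u$ is smooth near a boundary point. There $\nn u=T-wN$ and
\[
Lu=\operatorname{div}_\pp T-wLh+\Hess_u(N,N).
\]
Since $|\nn u|=1$, we have $\Hess_u(\nn u,N)=0$, that is,
\[
w\,\Hess_u(N,N)=\Hess_u(T,N)=-Tw+\II(T,T).
\]
Combining the two identities,
\begin{equation}\label{ID}
\operatorname{div}_\pp\frac Tw=\frac{Lu}w+Lh-\frac{\II(T,T)}{w^2}.
\end{equation}
Now $Lu\le(n-1)/u+1$, $Lh\le1\le1/w$ and $\II\ge0$, which gives \eqref{DIV}.

In general we use Calabi's barriers. Let $\gamma$ be a minimal geodesic from
$o$ to $z\in\pp M$, and let $0<\vv<u(z)$. For $z'$ near $z$, let $u_\vv(z')$ be
$\vv$ plus the length of the geodesic from $\gamma(\vv)$ to $z'$ that is close
to $\gamma$. By transversality this geodesic lies in $M$. So $u_\vv$ is smooth
near $z$, has unit gradient, and touches $u$ from above at $z$. Also
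$Lu_\vv(z)\le(n-1)/(u(z)-\vv)+1$.

Taking $u(z)-\vv$ small and fixed shows that $u|_{\pp M}$ is locally
semiconcave. The left side of \eqref{DIV} is an elliptic operator applied to
$u|_{\pp M}$, and \eqref{ID} holds for $u_\vv$. Letting $\vv\to0$, we obtain
\eqref{DIV} at every point where $u|_{\pp M}$ is twice differentiable, hence
almost everywhere. Finally, mollify $u|_{\pp M}$ in a chart. The gradients have
norm bounded away from $1$, and the Hessians are bounded above. So the
corresponding divergences are bounded above and converge almost everywhere.
Fatou's lemma gives \eqref{DIV} in the sense of distributions.

(c) Test \eqref{DIV} with $\Psi(u)$, where $\Psi(s)=s^{-k}\e^{-2s}(5-s)_+$:
\[
-\int\Psi'(u)\Big(\frac1w-w\Big)\dd\mu_\pp
\le\int\Psi(u)\Big(\frac{n-1}u+2\Big)\frac{\mathrm d\mu_\pp}w .
\]
Since $-\Psi'(s)\ge(k/s+2)\Psi(s)$ and $k-(n-1)=\kappa$, this and \eqref{W1}
give
\[
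\kappa\int\frac{\Psi(u)}{uw}\dd\mu_\pp\le\int|\Psi'(u)|\,w\dd\mu_\pp
\le C\theta^{-1-2\kappa}.
\]
On $B=B(x,1)$ we have $\Psi(u)\ge c$. By Lemma \ref{L33}, the Cauchy--Schwarz
inequality and \eqref{W1},
\[
c\,\frac{\mu(B)^2}{\theta^2}\le\mu_\pp(B)^2
\le\int_Buw\dd\mu_\pp\int_B\frac{\mathrm d\mu_\pp}{uw}
\le C\mu(B)\,\theta^{-1-2\kappa}.\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

We return to the original metric and measure. Undoing the scaling in Lemmas
\ref{L33} and \ref{L34}, we have shown that if $(x,As)$ is tame, then
\begin{equation}\label{SUM}
\frac c{\theta(x,s)}\le\frac{\mu_\pp(B(x,s))}{\mu(B(x,s))}\le\frac C{\theta(x,s)},
\qquad
\frac{|B(x,s)|}{s^d}\le C\Big(\frac{\theta(x,s)}s\Big)^{1-2\kappa}.
\end{equation}

\begin{lem}\label{L41}
Let $E\subset\pp M$ be compact, and let $(y,Ar)$ be tame for all $y\in E$. Then
\[
\ell_E(r^2)\le C\sup_{y\in E}\Omega(y,r),\qquad
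\EE^yl_{r^2}\ge c\,\Omega(y,r)\quad\text{for }y\in E.
\]
\end{lem}

\begin{proof}
Let $y\in E$. By Lemma \ref{L22}(4) and \eqref{SUM},
\[
\EE^yl_{r^2}\ge c\int_0^{r^2}\frac{\mu_\pp(B(y,\sqrt t))}{\mu(B(y,\sqrt t))}\dd t
\ge c\,\Omega(y,r).
\]
Next let $B=B(y,r/2)$. The Gaussian upper bound and doubling give
\[
\int_0^{r^2}p_t(y,z)\dd t\le C\int_{\rho(y,z)}^r\frac{s\dd s}{\mu(B(y,s))},
\qquad z\in B.
\]
Integrate this over $B$ against $\mu_\pp$. By Fubini's theorem and \eqref{SUM},
$\EE^yl_{r^2\wedge\tau_B}\le C\Omega(y,r)$. Since $\PP^y(\tau_B>r^2)\ge c$, the
strong Markov property yields
\[
\EE^y\int_0^{r^2}1_E(X_t)\dd l_t\le C\Omega(y,r)+(1-c)\,\ell_E(r^2).
\]
Stopping at the hitting time of $E$ shows that the supremum of the left side
over $y\in E$ is $\ell_E(r^2)$. This is finite by \eqref{LOC}, so the last term
can be absorbed.
\end{proof}

The next lemma is the induction on scales. It needs no a priori bound on
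$\ell$.

\begin{lem}\label{L42}
There is $c_0=c_0(d,\kappa)>0$ with the following property. Let $Ar\le r_*$,
and suppose that $\sigma\Omega(y,s)\le c_0$ whenever $s\le r$ and $(y,As)$ is
tame. Then $(x,Ar)$ is tame for every $x\in\pp M$.
\end{lem}

\begin{proof}
Let $R(x)$ be the largest $R\le Ar$ such that $(x,R)$ is tame. It exists by
\eqref{LOC} and monotone convergence. By \eqref{LOC} it also has a positive
lower bound on each bounded subset of $\pp M$.

Suppose that $R(x)<Ar$ for some $x$. If there is $y\in\pp M$ with
$\rho(x,y)\le2R(x)$ and $R(y)<R(x)/2$, replace $x$ by $y$, and repeat. The
total displacement is at most $4Ar$, so the procedure stops. We arrive at a
point $x$ with $R:=R(x)<Ar$ such that $(y,R/2)$ is tame for all $y$ in
$E=\{y\in\pp M:\rho(x,y)\le2R\}$. Put $s=R/(2A)$. By subadditivity and Lemma
\ref{L41},
\[
\sigma\,\ell_{B(x,2R)}(4R^2)\le16A^2\sigma\,\ell_E(s^2)\le16A^2Cc_0\le\frac1{5a},
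\]
provided $c_0$ is small enough. Then $(x,\min\{2R,Ar\})$ is tame, contrary to
the definition of $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $\kappa=\frac14$, and take $c$ so small that $Ar\le r_*$, $c\le c_0$ and
$A^2c\le1/(5a)$. Then every pair $(x,Ar)$ is tame. Indeed, this is trivial if
$\sigma=0$. If $\sigma\Omega(r)\le c$, it is Lemma \ref{L42}. If
$\sigma\ell(r^2)\le c$, it follows from $\ell(A^2r^2)\le A^2\ell(r^2)$.

Now (1) follows from Lemma \ref{L41} on letting $E\uparrow\pp M$, (2) follows
from \eqref{SUM}, and (3) from Lemma \ref{L22}. If either $\ell(0+)=0$ or
{\bf(T)} holds, then (1) applies for all small $r$ and gives the other
condition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Constants may now depend on all the data. It suffices to find $\gamma>0$ such
that
\begin{equation}\label{TH}
\theta(x,s)\ge cs^{2-\gamma}\qquad\text{whenever $s\le c$ and $(x,As)$ is tame}.
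\end{equation}
Indeed, tameness passes to smaller radii, so \eqref{TH} gives
$\Omega(x,s)\le Cs^\gamma$ for these pairs. By Lemma \ref{L42}, all pairs with
$s\le c$ are then tame, after decreasing $c$. Theorem \ref{T1} gives the bound
on $\ell$.

(1) Choose $\kappa$ so small that $\gamma:=1-\frac{\alpha-d}{1-2\kappa}>0$.
The second inequality in \eqref{SUM} then gives \eqref{TH}.

(2) Let $o\in B(x,s)$ have $\rho_\pp(o)\ge\delta s$. By doubling,
$B(o,\delta s/2)$ fills at least a fraction $c$ of $B(x,2s)$, and
$\rho_\pp\ge\delta s/2$ on it. Lemma \ref{L32} gives $\theta(x,s)\ge cs$.

(3) We verify (2). Let $o\in B(x,R)$ have $\rho_\pp(o)\ge\delta R$. Let
$\xi:[0,S]\to M$ be a shortest curve from $x$ to $o$ with unit speed, so that
$\delta R\le S\le R$. It is of class $C^1$ \cite{AA}. Put $y=\rho_\pp\circ\xi$
and $\Lambda=\sigma+kR$. Where $y>0$, the curve is a geodesic, and Hessian
comparison gives $y''\le\Lambda$ in the barrier sense.

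Let $s_0$ be the last zero of $y$. If $s_0>0$, then $y'(s_0)=0$, and so
$y(S)\le\Lambda R^2/2<\delta R$, which is false. Hence $s_0=0$ and
$y(s)-\Lambda s^2/2$ is concave on $[0,S]$. Therefore
\[
y(s)\ge s\Big(\frac{y(S)}S-\frac{\Lambda S}2\Big)\ge\frac{\delta s}2,
\qquad s\le\delta R.
\]
This is (2), with constants $\delta/4$ and $\delta R$.
\end{proof}

\section{Proofs of Theorem \ref{T3} and Corollary \ref{C4}}

\subsection{The Robin semigroup}

Until non-explosion is proved, we set $f(X_t)=0$ after the explosion time. By
Theorem \ref{T1}, $\ell(0+)=0$. Khasminskii's lemma gives
\begin{equation}\label{KH}
\eta_\lambda(t)\le\big(1-\lambda\ell(t_0)\big)^{-1-t/t_0}
\qquad\text{whenever }\lambda\ell(t_0)<1.
\end{equation}
Thus $\eta_\lambda$ is finite and $\eta_\lambda(0+)=1$.

We use two facts about measures in the Kato class of a regular Dirichlet form
\cite{AM,SV}. First, for every $\vv>0$ there is $C_\vv$ such that
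\begin{equation}\label{FB}
\mu_\pp(f^2)\le\vv\mu(|\nn f|^2)+C_\vv\mu(f^2),\qquad f\in H^1(\mu).
\end{equation}
Second, the $L^2$-semigroup of the closed form $\mu(|\nn f|^2)-\mu_\pp(Qf^2)$
is given by the Feynman--Kac formula, that is, by $P_t^Q$. The form domain is
$H^1(\mu)$ because $M$ is complete.

For bounded $f$, the function $P_\vv P^Q_{t-\vv}f$ is continuous, by local
parabolic regularity. With $\lambda=\|Q\|_\infty$, it differs from $P_t^Qf$ by
at most $(\eta_\lambda(\vv)-1)\eta_\lambda(t)\|f\|_\infty$. Letting $\vv\to0$
proves the strong Feller property.

\subsection{The gradient estimate and non-explosion}

Let $f\in C_c^1(M)$. On $\pp M$ we have
$N|\nn P_tf|^2=2\II(\nn P_tf,\nn P_tf)$. Together with Bochner's formula, this
shows that $U=(|\nn P_tf|^2+\vv)^{1/2}$ satisfies $(\pp_t-L)U\le KU$ and
$NU\ge-\sigma U$ for $t>0$. Letting $\vv\to0$, we see that
$\e^{-Kt}|\nn P_tf|$ is a weak subsolution of the Robin heat equation with
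$Q=\sigma$. Put
\[
z_t=\big(\e^{-Kt}|\nn P_tf|-P_t^\sigma|\nn f|\big)_+ .
\]
This is continuous in $L^2(\mu)$, and $z_0=0$. For $\chi\in C_c^\infty(M)$,
testing with $\chi^2z$ and using \eqref{FB} gives
\[
\begin{split}
\frac12\frac{\mathrm d}{\mathrm dt}\mu(\chi^2z^2)
&\le-\mu(|\nn(\chi z)|^2)+\mu(z^2|\nn\chi|^2)+\sigma\mu_\pp(\chi^2z^2)\\
&\le C\mu(\chi^2z^2)+\mu(z^2|\nn\chi|^2).
\end{split}
\]
By completeness there are cutoffs $\chi_j\uparrow1$ with
$\|\nn\chi_j\|_\infty\to0$. Gronwall's lemma gives $z=0$ almost everywhere,
hence everywhere by continuity. Applying this to $\chi_jf$ and letting
$j\to\infty$ proves Theorem \ref{T3}(2) for $f\in C_b^1(M)$.

In particular, $P_t1$ is constant in space. As it solves the heat equation and
tends to $1$ as $t\to0$, it equals $1$. This is Bakry's argument for
non-explosion \cite{Ba}, and it completes the proof of Theorem \ref{T3}(1).

\subsection{The HWI inequality}

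We follow \cite{BGL} and \cite[Section 4]{W09}. By \eqref{KH} and Theorem
\ref{T1}, there is $K_\vv>0$, with the stated dependence, such that
\[
\e^{2Ks}\eta_{2\sigma}(s)\le\Gamma(s):=(1+\vv)\e^{2K_\vv s},\qquad s\ge0.
\]
Let $F\in C_b^1(M)$ with $\inf F>0$ and $\mu(F)=1$, and put
$I=\mu(|\nn\sqrt F|^2)$. Since $P_sF$ has bounded gradient on bounded time
intervals, It\^o's formula gives
\begin{equation}\label{ENT}
P_t(F\log F)-(P_tF)\log P_tF=\int_0^tP_{t-s}\frac{|\nn P_sF|^2}{P_sF}\dd s .
\end{equation}
By the gradient estimate and the Cauchy--Schwarz inequality,
$|\nn P_sF|^2/P_sF\le4\e^{2Ks}P_s^{2\sigma}|\nn\sqrt F|^2$. Integrating
\eqref{ENT} and using the symmetry of $P_s^{2\sigma}$, we get
\begin{equation}\label{H1}
\mu(F\log F)\le\mu(P_tF\log P_tF)+4I\int_0^t\Gamma(s)\dd s .
\end{equation}

The gradient estimate also gives $|\nn P_sG|^2\le\Gamma(s)P_s|\nn G|^2$. Let
$\xi:[0,t]\to M$ be a shortest curve from $y$ to $x$, with speed proportional
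to $1/\Gamma$. Put $e(s)=(P_s|\nn\log P_{t-s}F|^2)(\xi_s)$. Then
\[
\frac{\mathrm d}{\mathrm ds}(P_s\log P_{t-s}F)(\xi_s)
\le-e(s)+|\dot\xi_s|\sqrt{\Gamma(s)e(s)}\le\tfrac14\Gamma(s)|\dot\xi_s|^2 .
\]
Hence $P_t\log F(x)\le\log P_tF(y)+\rho(x,y)^2\big/\big(4\int_0^t\Gamma^{-1}\dd s\big)$.
Apply this to $P_tF$ in place of $F$, and integrate against a coupling of
$F\mu$ and $\mu$. Since $\mu(\log P_{2t}F)\le0$, we obtain
\[
\mu(P_tF\log P_tF)\le\frac{W^2}{4\int_0^t\Gamma^{-1}\dd s},
\qquad W=W_2(F\mu,\mu).
\]
Insert this in \eqref{H1}, and write $\lambda=\e^{2K_\vv t}-1$:
\[
\mu(F\log F)\le(1+\vv)\Big\{\frac{2\lambda}{K_\vv}I
+\frac{K_\vv}{2\lambda}W^2+\frac{K_\vv}2W^2\Big\}.
\]
Minimizing over $\lambda>0$ gives the HWI inequality for $F$. Finally take
$F=(1-\delta)f^2+\delta$, which increases neither $I$ nor $W$, and let
$\delta\to0$. \qed

\subsection{Proof of Corollary \ref{C4}}

By Theorems \ref{T2} and \ref{T1}(3), there is a uniform $r>0$ such that
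doubling and the Poincar\'e inequality hold on balls of radius at most $r$
centred within distance $r$ of $\pp M$. On all other balls of radius at most
$r/10$ they follow from $\Ric\ge-K$. With the diameter bound, this gives
precompactness by Gromov's criterion, and \eqref{GAUSS} by \cite{St}. In
particular $p_1\ge c/|M|$, so $\e^{-\lambda_1}\le1-c$.

Now let $\alpha=d$ and $t\le1$, and normalize $\mu$ to be a probability
measure. By \eqref{GAUSS}, $\e^{-C/t}\le p_t\le\e^{C/t}$. Since
$\ell(t)\le C\sqrt t$, \eqref{KH} gives
$\eta_\lambda(t)\le2\e^{C(1+\lambda^2)t}$. Take $\lambda=\sigma/t$. By symmetry
and the Cauchy--Schwarz inequality,
\[
\|P_t^\lambda\|_{L^1\to L^\infty}\le\|P_{t/2}^\lambda\|_{L^2\to L^\infty}^2
\le\eta_{2\lambda}(t/2)\sup p_{t/2}\le\e^{C/t}.
\]
Hence $P_t^{\sigma/t}G\le\e^{C/t}P_tG$ for $G\ge0$, with a larger $C$.
H\"older's inequality now gives
\[
P_t^\sigma G\le(P_tG)^{1-t}\big(P_t^{\sigma/t}G\big)^t\le\e^CP_tG .
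\]
With Theorem \ref{T3}(2), this proves $|\nn P_tf|\le CP_t|\nn f|$. It follows
that $|\nn P_sF|^2/P_sF\le CP_s|\nn\sqrt F|^2$ for $s\le1$. The semigroup
log-Sobolev inequality now follows from \eqref{ENT} with $F=f^2+\delta$, on
letting $\delta\to0$. \qed

\section{Appendix: two examples}

\begin{exa}[The exponent $d+1$ is sharp]\label{E1}
For $\vv\in(0,1)$, let $M_\vv$ be the flat torus $\R^2/(4+2\vv)\mathbb Z^2$
with the four open unit discs centred at the points of $(2+\vv)\mathbb Z^2$
removed. It consists of four chambers joined by necks. We have $\Ric=0$ and
$\II=-1$, and the diameters are bounded. At distance $s$ from the middle of a
neck the width is comparable to $\vv+s^2$. So $|B(x,r)|\ge cr^3$ for $r\le1$,
uniformly in $\vv$.

Cut off the indicator of one chamber over a length $\sqrt\vv$ in each of its
necks. The resulting function has energy at most $C\sqrt\vv$, so
$\lambda_1(M_\vv)\to0$. At a boundary point in the middle of a neck,
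$\theta(x,s)\le C(\vv+s^2)$. Hence $\Omega(r)\to\infty$ as $\vv\to0$, for each
fixed $r$. Thus Theorem \ref{T2}(1) and Corollary \ref{C4} fail for
$\alpha=d+1$ when $d=2$. Products with a flat torus cover every $d$.
\end{exa}

Huang and Yamaguchi \cite{HY} observed that $\Ric\ge-K$ and a bound on $|\II|$
do not control the Ricci curvature of the boundary. The next example exploits
the same phenomenon in a thin layer whose thickness tends to zero at infinity.

\begin{exa}[Explosion]\label{E2}
For every $\vv>0$ there is a complete three-dimensional $M$ with $\Ric\ge1$
and $|\II|\le\vv$ on which reflecting Brownian motion explodes.

Give $\R^2$ the metric $g_0=\mathrm dr^2+r^2\e^{2r^4}\mathrm d\vartheta^2$,
whose curvature is $-20r^2-16r^6$. Put $m=1+r^2$. For fixed $j$ we have
$|\nn m^{-j}|\le Cm^{-j}$ and $|\Hess\,m^{-j}|\le Cm^{1-j}$ in this metric. Let
$\Lambda\ge1$ and $0<\delta\le1/\Lambda$. On $M=\R^2\times[-1,1]$, with last
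coordinate $y$, set
\[
g=\e^{2w}g_0+H^2\mathrm dy^2,\qquad H=\delta m^{-4},\qquad
w=-\tfrac12\Lambda\delta^2m^{-5}y^2 .
\]
This metric is complete. The slices $\{y=\text{const}\}$ have unit normal
$\nu=H^{-1}\pp_y$. They are umbilic, with principal curvature
$k=\nu w=-\Lambda\delta y/m$, and $\nu k=-\Lambda m^3$. Let a bar denote
intrinsic quantities of a slice, with $\bar K$ its Gauss curvature. For a unit
vector $X$ tangent to a slice, the Gauss, Codazzi and Riccati equations give
\begin{align*}
\Ric(\nu,\nu)&=-2\nu k-2k^2-H^{-1}\bar\Delta H,\qquad\Ric(\nu,X)=-Xk,\\
\Ric(X,X)&=-\nu k-2k^2+\bar K-H^{-1}\overline{\Hess}_H(X,X).
\end{align*}
The terms not containing $\nu k$ are bounded by $Cm^3$, with $C$ independent
of $\Lambda$ and $\delta$. So $\Ric\ge(\Lambda-C)m^3\ge1$ for large $\Lambda$.
Then $|\II|\le\vv$ for small $\delta$.

A function $F(r)$ satisfies the Neumann condition, and
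\[
\Delta F=\e^{-2w}\Big\{F''+\Big(\frac1r+4r^3-\frac{8r}{1+r^2}\Big)F'\Big\}.
\]
Thus $r(X_t)$ is a time change, with rate between $1$ and $\e$, of a
one-dimensional diffusion whose drift grows like $4r^3$. It explodes, by
Feller's test.

The volume of this manifold grows faster than any exponential, so it is not
uniformly locally doubling. In particular, on noncompact manifolds the Dynkin
condition of \cite{BT} does not follow from lower bounds on $\Ric$ and $\II$
alone, contrary to a remark in the introduction of that paper.
\end{exa}

\end{document}
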